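\documentclass[leqno,twoside,11pt]{amsart}
\usepackage{amssymb,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cat}{cat}

\begin{document}

\title[Equilibria of thin shells from their limits]
{Existence, uniqueness and Morse index\\ of three-dimensional equilibria,\\
for thin elastic shells of arbitrary geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Low energy equilibria of $3$d nonlinear elasticity on a thin shell are known to
accumulate at equilibria of the von K\'arm\'an functional. We prove the converse,
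for any smooth mid-surface and with no convexity or upper growth condition on the
stored energy. Each nondegenerate von K\'arm\'an equilibrium, however large or
unstable, is the limit of an essentially unique family of classical small-strain
$3$d equilibria under the prescribed load, and we compute their Morse index. For a
dense set of loads this gives a bijection between the two sets of equilibria below
any noncritical energy level. In the nonlinear bending regime, we show that every
solution of Kirchhoff's Euler--Lagrange equations is a limit of classical $3$d
equilibria under convergent loads.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

Plate and shell theories are used to predict stable and unstable equilibria of
thin bodies. Their derivation by $\Gamma$-convergence \cite{FJM,FJM2,FJMM,LMP}
accounts for minimizers only. For other critical points there are convergence
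theorems: for beams and rods \cite{MMS,MM}, for von K\'arm\'an plates
\cite{MP,MS}, and, due to Lewicka \cite{L}, for von K\'arm\'an shells of arbitrary
geometry. All of them start from a given sequence of $3$d equilibria. They do not
say that such equilibria exist, how many there are, or whether a given solution of
the $2$d theory corresponds to one.

Much less is known in this converse direction. Mielke \cite{Mi} treated prismatic
bodies by center manifold methods. Monneau \cite{Mo} constructed solutions for
periodic St.\ Venant--Kirchhoff plates under small forces, and \cite{AMM} contains a
dynamic counterpart. The abstract theory does not close the gap. It transfers
isolated local minimizers \cite{KS} and the critical values of certain saddles
\cite{JS}, but it does not locate the saddles. Moreover, it needs an existence and
regularity theory which $3$d elasticity lacks; see Problems 5 and 9 of Ball
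\cite{B}. In this paper we prove the converse for shells of arbitrary geometry and
for data of arbitrary size.

\medskip

Let $S\subset\R^3$ be a smooth, compact, connected, oriented surface with smooth,
possibly empty, boundary. We write $\vec n$ for its normal, $\Pi=\nabla\vec n$,
$\pi$ for the projection along $\vec n$, and
$S^h=\{x+t\vec n(x);\ x\in S,\ |t|<h/2\}$. If $\partial S=\emptyset$, the body is
$\Omega^h=S^h$. Otherwise we round off the edges of $S^h$ as follows. Extend $S$
slightly, and let $d$ be the signed distance from $\partial S$, negative in $S$. Fix a
smooth open convex set $\mathcal C$ with
$(-\infty,0]\times(-\frac12,\frac12)\subset\mathcal C\subset
(-\infty,1)\times(-\frac12,\frac12)$, and put:
$$\Omega^h=\{x+t\vec n(x);\ (d(x)/h,\,t/h)\in\mathcal C\}\supset S^h.$$

The stored energy $W:\R^{3\times3}\to[0,\infty]$ is a Borel function, smooth near
$SO(3)$. Our only other assumption is that for all $F\in\R^{3\times 3}$ and
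$R\in SO(3)$:
\begin{equation}\label{W}
W(R)=0,\qquad W(RF)=W(F),\qquad W(F)\geq c\dist^2(F,SO(3)).
\end{equation}
In particular, $W$ may blow up as $\det F\to0$. For
$u\in W^{1,2}(\Omega^h,\R^3)$ and a load $f\in L^\infty(S,\R^3)$, let
$\bar u(x)=\fint_{-h/2}^{h/2}u(x+t\vec n)\,dt$ and:
$$E^h(u)=\frac1h\int_{\Omega^h}W(\nabla u),\qquad
J^h_f(u)=E^h(u)-\int_Sf\cdot\bar u.$$
As in \cite{L}, this corresponds to the body force
$f^\natural=f(x)\det(\Id+t\Pi)^{-1}$ in $S^h$, which we extend by $0$. The
equilibrium equations are:
\begin{equation}\label{EL}
\operatorname{div}DW(\nabla u)+f^\natural=0\ \mbox{ in }\Omega^h,\qquad
DW(\nabla u)\nu=0\ \mbox{ on }\partial\Omega^h,
\end{equation}
where $\nu$ is the outer normal. Put
$\sigma(u)=\|\dist(\nabla u,SO(3))\|_{L^\infty}$. A \emph{regular equilibrium} for
the load $f$ is a solution $u\in W^{2,4}(\Omega^h,\R^3)$ of (\ref{EL}) with
$\sigma(u)\leq\delta_1$. The constant $\delta_1>0$, independent of $h$, is fixed in
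Lemma \ref{rel}. Such a solution is $\mathcal C^1$ up to the boundary and has
positive Jacobian. It is smooth when $f$ is smooth and vanishes near $\partial S$.
Its Morse index $\ind(u)$ is the largest dimension of a subspace of $W^{1,2}$ on
which the second variation $D^2E^h(u)$ is negative definite.

\medskip

We recall the von K\'arm\'an theory of \cite{LMP}. The space $\mathcal V$ consists
of those $V\in W^{2,2}(S,\R^3)$ for which $\partial_\tau V=A\tau$ on tangent vectors
$\tau$, with $A\in W^{1,2}(S,so(3))$. The space $\mathcal B$ is the $L^2$ closure of
$\{\sym\nabla w;\ w\in W^{1,2}(S,\R^3)\}$. On tangential minors, let
$\mathcal Q_2(x,G)=\mathcal L_2(x)G:G$ be the minimum of $D^2W(\Id)(F,F)$ over all
$F$ with $F_{tan}=G$. Define:
$$\mathcal I(V)=\min_{B\in\mathcal B}\ \frac12\int_S
\mathcal Q_2\Big(x,B-\frac12(A^2)_{tan}\Big)
+\frac1{24}\int_S\mathcal Q_2\big(x,(\nabla(A\vec n)-A\Pi)_{tan}\big).$$
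This is a polynomial of degree at most four on $\mathcal V$. It is invariant under
adding elements of $\mathcal R=\{Hx+c;\ H\in so(3),\ c\in\R^3\}$. We denote by
$\mathcal V_0$ the $L^2$-orthogonal complement of $\mathcal R$ in $\mathcal V$.

The shell is free to rotate. For $f$ with $\int_Sf=0$, consider therefore the
orbit $\mathcal O=\{Q^Tf;\ Q\in SO(3)\}$ and the function
$g(\ell)=\int_S\ell\cdot x$ on $\mathcal O$. Its critical set $\mathcal M$ consists
of the rotated loads with zero torque, and is a finite union of compact manifolds
(see section \ref{sec_vK}). For $\ell\in\mathcal M$, let $i(\ell)$ be the Morse
index of $-g$ at $\ell$. The limiting total energy is:
$$\mathcal J(V,\ell)=\mathcal I(V)-\int_S\ell\cdot V,\qquad
(V,\ell)\in\mathcal V_0\times\mathcal M.$$
A critical point of $\mathcal J$ is \emph{nondegenerate} if its Hessian has trivial
kernel. To compare a deformation $u$ with such a point, let $Qx+c$ be the rigid
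motion nearest to $\bar u$ in $L^2(S)$, which is unique at the energies considered
below, and put:
$$\Theta^h(u)=\Big(\frac1h\big(Q^T(\bar u-c)-\id\big),\ Q^Tf\Big)
\in L^2(S,\R^3)\times\mathcal O.$$
We call $u$ and $Ru+c$ \emph{equivalent} when $R\in SO(3)$ and $Rf=f$.

\begin{theorem}\label{th1}
Assume (\ref{W}), and let $f\in L^\infty(S,\R^3)$ with $\int_Sf=0$.
\begin{enumerate}
\item[(i)] Let $u^h$, $h\to0$, be regular equilibria for the loads $h^3f$, with
$E^h(u^h)\leq Ch^4$. Then there is a critical point $(V,\ell)$ of $\mathcal J$ such
that, along a subsequence:
\begin{equation}\label{conv}
\Theta^h(u^h)\to(V,\ell),\qquad h^{-4}E^h(u^h)\to\mathcal I(V).
\end{equation}
\item[(ii)] Let $(V,\ell)$ be a nondegenerate critical point of $\mathcal J$. For all
small $h$ there is a regular equilibrium $u^h$ for the load $h^3f$, such that
(\ref{conv}) holds. It is injective, $\sigma(u^h)\leq Ch$, and:
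$$\ind(u^h)=\ind(V,\ell)+i(\ell).$$
Any sequence of regular equilibria for these loads which satisfies (\ref{conv}) is
equivalent to $u^h$ for small $h$.
\item[(iii)] Let $M>0$. Assume that every critical point with $\mathcal I(V)\leq M$
is nondegenerate and has $\mathcal I(V)<M$. Then these points are finite in number.
For small $h$, (ii) puts them in bijection with the equivalence classes of regular
equilibria for the load $h^3f$ having $E^h\leq Mh^4$.
\end{enumerate}
\end{theorem}

The main statements are (ii) and (iii). For a dense set of loads all critical
points are nondegenerate (Remark \ref{generic}). Part (i) is a version, for
regular equilibria, of the theorem in \cite{L}, which concerns weak solutions under
the condition $|DW(F)|\leq C(1+|F|)$. It includes the convergence of energies, and
also the Euler--Lagrange equation in $\ell$, obtained in \cite[section 4]{L} under an
assumption on how the rotations approach their limit.

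\medskip

We turn to the bending regime, where rotations are large. Let $\mathcal A$ be the
set of $W^{2,2}$ isometric immersions $y:S\to\R^3$. We write $\vec n_y$ for the
normal, $\Pi_y=(\nabla y)^T\nabla\vec n_y$, and $\nabla^2$ for the covariant Hessian
on $S$. Kirchhoff's energy is
$I(y)=\frac1{24}\int_S\mathcal Q_2(x,\Pi_y-\Pi)$. Its Euler--Lagrange equation under
the load $f$ reads:
\begin{equation}\label{ELK}
\Gamma(\phi):=\frac1{12}\int_S\mathcal L_2(\Pi-\Pi_y):(\vec n_y\cdot\nabla^2\phi)
-\int_Sf\cdot\phi=0
\end{equation}
for all $\phi\in W^{2,2}(S,\R^3)$ with $\sym((\nabla y)^T\nabla\phi)=0$. We say that
$y$ \emph{has a membrane stress} if there is a symmetric field $N\in L^2(S)$ with
$\Gamma(\phi)+\int_SN:(\nabla y)^T\nabla\phi=0$ for all $\phi\in W^{2,2}$.

\begin{theorem}\label{th2}
Assume (\ref{W}), and let $y\in\mathcal A$ solve (\ref{ELK}) with
$f\in L^\infty(S,\R^3)$. Then for all small $h$ there are loads $f_h$, with $f_h-f$
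smooth and vanishing near $\partial S$, and regular equilibria $u^h$ for the loads
$h^2f_h$, such that:
$$f_h\to f\mbox{ in }(W^{2,2})^*,\quad \bar u^h\to y\mbox{ uniformly},\quad
h^{-2}E^h(u^h)\to I(y),\quad\sigma(u^h)\to0.$$
If $y$ has a membrane stress, then one can take $f_h-f$ in a fixed finite
dimensional space, so that $f_h-f\to0$ smoothly, and $\ind(u^h)$ stays bounded.
\end{theorem}

No stability, nondegeneracy or extra regularity of $y$ is assumed. Finally, our
method gives equilibria under exactly prescribed loads of any size up to the
bending scale. This covers the intermediate scalings, and needs no limit theory.

\begin{theorem}\label{th3}
Assume (\ref{W}). There is $\epsilon_0>0$ such that for all small $h$, every load
$f$ with $\int_Sf=0$ and $\|f\|_{L^\infty}\leq\epsilon_0h^2$ has at least four regular
equilibria, distinct modulo translations.
\end{theorem}

For a fixed body and sufficiently small loads, this count goes back to
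Chillingworth, Marsden and Wan \cite{CMW}. The point here is the range of loads.

\medskip

The proofs rest on two observations. First, an implicit Euler step of size $h^2$
replaces any deformation whose energy does not concentrate at scale $h$ by a
classical one of no greater energy (section \ref{sec_step}). That small-strain
solutions are unique or minimizing is an idea of John \cite{J} and Zhang \cite{Z}; see
also \cite{SS}. Second, at energy $h^4$ every regular equilibrium becomes a strict
global minimizer once finitely many springs are attached to the shell, their number
being independent of $h$. This gives a reduction of Lyapunov--Schmidt type to
functions of a fixed number of variables, and we prove that these functions converge
in $\mathcal C^2$. The use of quadratic penalties to transfer critical points
through a $\Gamma$-limit is familiar from variational analysis \cite{A}.

Section \ref{sec_Gamma} collects the known $\Gamma$-convergence results. The three
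theorems are proved in sections \ref{sec_vK}, \ref{sec_K} and \ref{sec_LS}.

\begin{remark}
The rim is rounded to avoid elliptic estimates at edges. Uniqueness in Theorem
\ref{th1} is among regular equilibria; (\ref{W}) says nothing about the stress at
large strains. In Theorem \ref{th2} we do not claim that one can take $f_h=f$, nor
that every limit of $3$d equilibria solves (\ref{ELK}).
\end{remark}

\section{An implicit Euler step with classical solutions}\label{sec_step}

Throughout, $h$ is small and the constants $c,C$ do not depend on it. We use the norms
$\|\phi\|_p=(\frac1h\int_{\Omega^h}|\phi|^p)^{1/p}$ and $\|\phi\|=\|\phi\|_2$.

Cover the extended surface under $\Omega^h$ by coordinate squares $U_i$ of size
comparable to $h$. Near $\partial S$ we use Fermi coordinates, and squares which
contain the whole width of the rim. Put $\omega_i=\Omega^h\cap\pi^{-1}(U_i)$. The
cover and a subordinate partition of unity $\chi_i$, with
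$|\nabla^k\chi_i|\leq C_kh^{-k}$, are chosen with the following properties.
\begin{itemize}
\item The patches $\omega_i$ have bounded overlap. Both $\omega_i$ and
$\omega_i\cap S^h$ are uniformly bi-Lipschitz to a cube of side $h$.
\item The part of $\Omega^h$ in any ball of radius $ch$ lies in one patch.
\item If $\omega_i$ meets the support of $\chi_j\circ\pi$, written $i\sim j$, then
$\omega_i\cap\omega_j\cap S^h$ contains a ball of radius $ch$.
\end{itemize}
By $\omega_i^*$ we denote the union of the patches meeting $\omega_i$.

The rigidity theorem \cite[Theorem 3.1]{FJM} states that for every
$u\in W^{1,2}(U,\R^3)$ there is $R\in SO(3)$ with:
\begin{equation}\label{FJM}
\int_U|\nabla u-R|^2\leq C\int_U\dist^2(\nabla u,SO(3)).
\end{equation}
The constant is scale invariant, and uniform over uniformly bi-Lipschitz images $U$
of a cube. Let $\delta(u)^2=\max_i\fint_{\omega_i}\dist^2(\nabla u,SO(3))$. Then:
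\begin{equation}\label{thin}
\delta(u)^2\leq Ch^{-2}E^h(u),\qquad
\min_{R\in SO(3)}\|\nabla u-R\|^2\leq Ch^{-2}E^h(u).
\end{equation}
The second bound follows as in \cite{FJM2}, by comparing the rotations on
neighboring patches and using Poincar\'e's inequality on $S$.

For Lipschitz $v$ of small strain and $\phi\in W^{1,2}(\Omega^h,\R^3)$, put:
$$\mathcal E(v,\phi)=E^h(v+\phi)-E^h(v)-DE^h(v)\phi,\qquad
\mathcal D(v,\phi)=\big\|\dist\big(\nabla(v+\phi)(\nabla v)^{-1},SO(3)\big)\big\|^2.$$

\begin{lemma}\label{rel}
There is $\delta_1>0$ such that, if $\sigma(v)\leq\delta_1$, then for every $\phi$
there are $Q_i\in SO(3)$ with:
\begin{gather}
\sum_i\frac1h\int_{\omega_i}|\nabla\phi-(Q_i-\Id)\nabla v|^2\leq C\mathcal D,
\label{r1}\\
\mathcal E\geq c\mathcal D-C\sum_i|Q_i-\Id|^2\,\frac1h\int_{\omega_i}
\dist(\nabla v,SO(3)),\label{r2}\\
\mathcal E+\frac1{2h^2}\|\phi\|^2\geq c\big(\|\nabla\phi\|^2+h^{-2}\|\phi\|^2\big).
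\label{r3}
\end{gather}
\end{lemma}
\begin{proof}
{\bf 1.} For $\dist(F_0,SO(3))\leq\delta_1$ and any $F=F_0+H$, we claim that:
\begin{equation}\label{point}
W(F)-W(F_0)-DW(F_0):H\geq c\dist^2(FF_0^{-1},SO(3))-C\dist(F_0,SO(3))|H|^2.
\end{equation}
In a fixed $\rho$-neighborhood of $SO(3)$ we have $W(F)=\mathsf w(F^TF)$, where
$\mathsf w$ is smooth and uniformly convex near $\Id$. For $F$ in this neighborhood,
the left side of (\ref{point}) is therefore at least:
$$c|F^TF-F_0^TF_0|^2+D\mathsf w(F_0^TF_0):H^TH,$$
which gives the claim. If $r=\dist(F,SO(3))\geq\rho$, then $|H|\leq C_\rho r$. By
(\ref{W}) the left side is at least $cr^2-C_\rho\delta_1r$, which suffices for
$\delta_1\ll\rho$.

{\bf 2.} The map $v$ is uniformly bi-Lipschitz on each patch. Indeed, two points
$z,z'\in\omega_i$ lie in the image $U$ of a subcube of size comparable to $|z-z'|$.
Since $\nabla v$ is bounded, (\ref{FJM}) gives
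$\fint_U|\nabla v-R|^4\leq C\delta_1^2$. Morrey's inequality then yields
$|v(z)-v(z')-R(z-z')|\leq C\delta_1^{1/2}|z-z'|$.

Applying (\ref{FJM}) to $(v+\phi)\circ v^{-1}$ on $v(\omega_i)$, we obtain
(\ref{r1}). Integrate (\ref{point}), insert (\ref{r1}) and absorb the term
$C\delta_1\mathcal D$. This proves (\ref{r2}).

{\bf 3.} By Poincar\'e's inequality, $\phi$ differs on $\omega_i$ from
$(Q_i-\Id)v+c_i$ by an error controlled by (\ref{r1}). Since $v(\omega_i)$ contains a
ball of radius $ch$, it follows that:
$$h^2\sum_i|Q_i-\Id|^2\leq C(\mathcal D+h^{-2}\|\phi\|^2).$$
By (\ref{r1}), $\|\nabla\phi\|^2$ obeys the same bound. Now (\ref{r3}) follows from
(\ref{r2}) when $\delta_1$ is small.
\end{proof}

We need the local $L^p$ estimate for the linear traction problem \cite{ADN,V}. We state
it after the dilation $u\mapsto h^{-1}u(h\,\cdot)$, which makes the domain uniformly
smooth and the patches of unit size. Let $v$ be sufficiently close to a rigid motion in
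each $W^{2,4}(\omega_i)$, and let $\mathbb A=D^2W(\nabla v)$. Suppose that
$\phi\in W^{1,2}$ satisfies
$\int\mathbb A\nabla\phi:\nabla\psi=\int b\cdot\psi+G:\nabla\psi$ for all
$\psi\in W^{1,2}$, where $b\in L^4$ and $G\in W^{1,4}$. Then $\phi\in W^{2,4}$ and:
\begin{equation}\label{ADN}
\|\nabla\phi\|_{W^{1,4}(\omega_i)}\leq C\big(\|\nabla\phi\|_{L^2(\omega_i^*)}
+\|b\|_{L^4(\omega_i^*)}+\|G\|_{W^{1,4}(\omega_i^*)}\big).
\end{equation}
The constant is uniform, since $\mathbb A$ is locally a small $W^{1,4}$ perturbation of
a constant tensor $D^2W(R)$. For these tensors, Korn's inequality gives ellipticity and
the complementing condition.

\begin{lemma}\label{step}
There is $\delta_0>0$ with the following property. If
$\delta(u)+h\|f\|_{L^\infty}\leq\delta\leq\delta_0$, then
$J^h_f(\cdot)+\frac1{2h^2}\|\cdot-u\|^2$ has a unique minimizer $v=T(u,f)$ in
$W^{1,2}$. It solves (\ref{EL}) with the additional body force $h^{-2}(u-v)$. After
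dilation, it lies within $C\delta$ of a rigid motion in each $W^{2,4}(\omega_i)$.
Moreover:
\begin{gather}
\sigma(v)\leq C\delta\leq\delta_1,\qquad\|v-u\|\leq C\delta h,\label{s1}\\
J^h_f(v)+c\big(\|\nabla(v-u)\|^2+h^{-2}\|v-u\|^2\big)\leq J^h_f(u).\label{s2}
\end{gather}
For fixed $h$, the map $T$ is continuous from $L^2\times L^2$, restricted to such
pairs, into $\mathcal C^1(\overline{\Omega^h})$.
\end{lemma}
\begin{proof}
We work in dilated variables, where the body force is $b_0=hf^\natural$.

{\bf 1.} By (\ref{FJM}) there are rigid motions $r_i$ with
$\|u-r_i\|_{W^{1,2}(\omega_i)}\leq C\delta$. Put
$u^\sharp=\sum(\chi_i\circ\pi)r_i$. Comparing neighbors and using the Sobolev
embedding, we get:
$$\|u^\sharp-r_i\|_{\mathcal C^3(\omega_i)}+\|u-u^\sharp\|_{L^4(\omega_i)}\leq C\delta.$$
Let $\mathbb A=D^2W(\nabla u^\sharp)$ and
$a(\phi,\psi)=\int\mathbb A\nabla\phi:\nabla\psi+\phi\cdot\psi$. Apply (\ref{r3}) at
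$u^\sharp$ to $t\phi$, with $\phi$ smooth, and let $t\to0$. This shows that $a$ is
uniformly coercive on $W^{1,2}$.

{\bf 2.} Let $\phi$ solve $a(\phi,\psi)=\int b\cdot\psi+G:\nabla\psi$ for all $\psi$.
For $\eta=e^{-\gamma|z-z_0|}$, the symmetry of $\mathbb A$ gives:
$$a(\eta\phi,\eta\phi)=a(\phi,\eta^2\phi)
+\int\mathbb A(\phi\otimes\nabla\eta):(\phi\otimes\nabla\eta).$$
For a small fixed $\gamma$ we obtain
$\|\eta\phi\|_{W^{1,2}}\leq C(\|\eta b\|_{L^2}+\|\eta G\|_{L^2})$. The squares of the
weights are summable over the patches, uniformly in $z_0$ and $h$. Together with
(\ref{ADN}), this yields:
$$|\!|\!|\phi|\!|\!|:=\max_i\|\phi\|_{W^{2,4}(\omega_i)}\leq
C\max_i\big(\|b\|_{L^4(\omega_i)}+\|G\|_{W^{1,4}(\omega_i)}\big).$$

{\bf 3.} The equation for $v=u^\sharp+\phi$ has the above form, with:
$$b=b_0+u-u^\sharp,\qquad G=\mathbb A\nabla\phi-DW(\nabla u^\sharp+\nabla\phi).$$
At $\phi=0$ these data have local norms at most $C\delta$. Since $W^{1,4}$ is an algebra,
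$G$ has Lipschitz constant $O(\delta)$ on balls of radius $O(\delta)$ for the norm
$|\!|\!|\cdot|\!|\!|$. The contraction principle gives a solution with
$|\!|\!|\phi|\!|\!|\leq C\delta$, and (\ref{s1}) follows.

{\bf 4.} Return to the original variables. As $v$ solves the Euler--Lagrange
equation, the increment of the functional from $v$ to any $v+\psi$ is exactly
$\mathcal E(v,\psi)+\frac1{2h^2}\|\psi\|^2$. By (\ref{r3}), $v$ is the unique minimizer,
and $\psi=u-v$ gives (\ref{s2}). Adding these inequalities for two sets of data
shows that $T$ is Lipschitz into $W^{1,2}$. The compact embedding
$W^{2,4}\subset\mathcal C^1$ gives the last claim.
\end{proof}

Let $e_1,e_2,\dots$ be an orthonormal basis of $L^2(S,\R^3)$ consisting of bounded
functions. Put $Py=P_ky=(\int_Se_j\cdot y)_{j\leq k}$ and
$P^*q=\sum_{j\leq k}q_je_j$. For $\Lambda>0$ and $q_0\in\R^k$, define:
$$\Phi(u)=J^h_f(u)+\frac{\Lambda h^2}2|P\bar u-q_0|^2,\qquad
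f_u=f-\Lambda h^2P^*(P\bar u-q_0).$$

\begin{corollary}\label{min}
Let $h$ be small in terms of $P$ and $\Lambda$, and let $\inf\Phi>-\infty$. Suppose that
the set $\{\Phi\leq\inf\Phi+h^5\}$ is bounded in $L^2$, and that on it
$\delta(u)+h\|f_u\|_{L^\infty}\leq\delta/2$, where $\delta\leq\delta_0$. Then $\Phi$
attains its minimum. Every minimizer satisfies $u=T(u,f_u)$, so it is a regular
equilibrium for the load $f_u$, with $\sigma(u)\leq C\delta$.
\end{corollary}
\begin{proof}
Let $u$ be in this set. For a suitable constant $C_P$ and small $h$, (\ref{s1}) shows
that the map
$q\mapsto P\,\overline{T(u,f-\Lambda h^2P^*(q-q_0))}$
is defined on the ball $|q-P\bar u|\leq C_P\delta h$ and sends it into itself. By
Brouwer's theorem there is $v$ with $v=T(u,f_v)$. Then (\ref{s2}) and the convexity of the
penalty give:
$$\Phi(v)+ch^{-2}\|v-u\|^2\leq\Phi(u).$$
Applied to a minimizing sequence, this produces another one, bounded in $W^{2,4}$ and
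of small strain. A subsequence converges in $\mathcal C^1$ to a minimizer. If $u$ is a
minimizer, the inequality forces $v=u$.
\end{proof}

\section{The limiting energies}\label{sec_Gamma}

We write $V^h[w]=(\bar w-\id)/h$. For the shells $S^h$, the following are the
$\Gamma$-convergence theorems of \cite{FJMM} (see also \cite[Chapter 5]{Lbook}) and
\cite[Theorems 2.1 and 2.2]{LMP}. We check that they carry over to our setting.

\begin{lemma}\label{Gamma}
\begin{enumerate}
\item[(i)] If $E^h(u^h)\leq Ch^2$ and $\bar u^h$ is bounded in $L^2$, then along a
subsequence $\bar u^h\to y\in\mathcal A$ in $L^2$, and
$\liminf h^{-2}E^h(u^h)\geq I(y)$. If $h^{-2}E^h(u^h)\to I(y)$, then
$\delta(u^h)\to0$. Every $y\in\mathcal A$ is such a limit, with convergence of energies.
\item[(ii)] If $E^h(w^h)\leq Ch^4$ and $V^h[w^h]$ is bounded in $L^2$, then along a
subsequence $V^h[w^h]\to V\in\mathcal V$ in $L^2$, and
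$\liminf h^{-4}E^h(w^h)\geq\mathcal I(V)$. Every $V\in\mathcal V$ is such a limit, with
convergence of energies.
\end{enumerate}
\end{lemma}
\begin{proof}
Using a cut-off, choose a continuous $W_0\leq W$ which satisfies (\ref{W}), equals $W$
near $SO(3)$, and is bounded by $C\dist^2(\cdot,SO(3))$. Compactness and the lower
bounds follow from the cited theorems, applied to $W_0$ on $S^h$.

In (ii), \cite{LMP} first normalizes $w^h$ by a rigid motion. As $V^h[w^h]$ is bounded,
this motion is $\id+O(h)$, so it changes the limit by an element of $\mathcal R$. This
does not affect $\mathcal I$: adding $Hx+c$ to $V$ preserves the bending term, and changes
$(A^2)_{tan}$ by $\sym\nabla(2HV+H^2x)\in\mathcal B$.

The cited lower bounds come from weak convergence of the rescaled strains. Thus they hold
over each open subset of $S$, with one integrable limit density. When the energies
converge, no energy can therefore concentrate at a point, near $\partial S$, or in the rim.
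In (i) this gives $\delta(u^h)\to0$.

Finally, let $u^h$ be a recovery sequence for $W_0$ on $S^h$. Form $u^\sharp$ as in Lemma
\ref{step}, using the sets $\omega_i\cap S^h$. Extend $u^h-u^\sharp$ to the rim by even
reflection in $d$. The energy of the extended $u^h$ in the rim is at most $C$ times its
energy in $\{-Ch<d<0\}$, so it is negligible. In both cases $\delta(u^h)\to0$. Lemma
\ref{step}, for $W_0$ and $f=0$, now gives $v^h$ of no greater energy, with
$\sigma(v^h)\to0$ and $\|v^h-u^h\|=o(h)$. Since $W(\nabla v^h)=W_0(\nabla v^h)$, this is
the required sequence.
\end{proof}

\section{Equilibria in the von K\'arm\'an regime}\label{sec_vK}

We begin with two facts about the limit problem. First, the pullback of $g$ under the
submersion $\mathbb S^3\to SO(3)\to\mathcal O$ is a quadratic form on the unit
quaternions. Its critical manifolds are the unit spheres of the eigenspaces, and they are
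nondegenerate in the normal directions. Hence $g$ is a Morse--Bott function. Near
$\ell_0\in\mathcal M$ there are coordinates $(\xi,\eta)$ on $\mathcal O$ with:
\begin{equation}\label{MB}
\mathcal M=\{\eta=0\},\qquad g=g(\ell_0)+\tfrac12\mathbb G\eta\cdot\eta,\qquad
\mathbb G\mbox{ constant and invertible}.
\end{equation}

Second, for $V\in\mathcal V$ the identity $(\partial_{\tau_1}A)\tau_2=(\partial_{\tau_2}A)\tau_1$
shows that the axial vector of $\partial_\tau A$ is tangent to $S$. Since
$\nabla(A\vec n)-A\Pi=(\nabla A)\vec n$, the bending term of $\mathcal I$ is comparable to
$\int_S|\nabla A|^2$. On $\mathcal V_0$ it is thus comparable to $\|V\|^2_{W^{2,2}}$. It
follows that $D\mathcal I:\mathcal V_0\to\mathcal V_0^*$ is a linear isomorphism plus a
compact map.

In this section $e_1,\dots,e_6$ span $\mathcal R$, and we write
$P=(P',P'')\in\R^6\times\R^{k-6}$. We also put:
$$[\phi]=\Big(h^2\sum_i\Big(\fint_{\omega_i}|\nabla\phi|^2\Big)^2\Big)^{1/4}.$$
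The next estimate is the key to Theorem \ref{th1}.

\begin{lemma}\label{semi}
Let $M>0$. For all sufficiently large $k$ and $\Lambda$, all small $h$, every $v$ with
$\sigma(v)\leq\delta_1$ and $E^h(v)\leq Mh^4$, and every $\phi\in W^{1,2}$:
\begin{equation}\label{semi1}
\mathcal E(v,\phi)+\frac{\Lambda h^2}2|P\bar\phi|^2\geq c\mathcal D(v,\phi)
+h^2\big(\|\phi\|^2+\|\nabla\phi\|^2+[\phi]^2\big).
\end{equation}
Consequently, with $e(\phi)=\sym((\nabla v)^T\nabla\phi)$:
\begin{equation}\label{semi2}
D^2E^h(v)(\phi,\phi)+\Lambda h^2|P\bar\phi|^2\geq c\|e(\phi)\|^2
+h^2\big(\|\phi\|^2+\|\nabla\phi\|^2+[\phi]^2\big).
\end{equation}
\end{lemma}
\begin{proof}
{\bf 1.} Let $q=(h^2\sum_i|Q_i-\Id|^4)^{1/2}$, with $Q_i$ from Lemma \ref{rel}. The
Cauchy--Schwarz inequality in (\ref{r2}), and (\ref{r1}), give:
$$\mathcal E\geq c\mathcal D-C\sqrt M\,h^2q,\qquad[\phi]^2\leq C(q+\mathcal D/h).$$
For (\ref{semi1}) it is therefore enough to show that, given $\epsilon>0$:
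\begin{equation}\label{ehr}
\lambda^2:=q+\|\phi\|^2+\|\nabla\phi\|^2\leq\epsilon h^{-2}\mathcal D+k|P_k\bar\phi|^2
\end{equation}
for some $k$ and all small $h$.

{\bf 2.} Suppose not. Then along a sequence with $h\to0$ and $k\to\infty$ we have
$\lambda>0$, $\mathcal D\leq\epsilon^{-1}h^2\lambda^2$ and $|P_k\bar\phi|=o(\lambda)$. Put
$Z=\sum\chi_i(Q_i-\Id)$ and $d_i=\max_{j\sim i}|Q_i-Q_j|$. By (\ref{r1}),
$h^2\sum d_i^2\leq C\mathcal D$. Hence:
$$\|Z\|^2_{W^{1,2}(S)}\leq C(q+h^{-2}\mathcal D)\leq C\lambda^2,\qquad
\Big(h^2\sum d_i^4\Big)^{1/2}\leq C\mathcal D/h=o(\lambda^2).$$
Since $|Z-(Q_i-\Id)|\leq d_i$ on $\pi(\omega_i)$, we obtain:
\begin{equation}\label{Z}
q\leq C\|Z\|^2_{L^4(S)}+o(\lambda^2),\qquad
\|\nabla\phi-(Z\circ\pi)\nabla v\|=o(\lambda).
\end{equation}

Along a subsequence, $Z/\lambda\to Z_0$ in $L^4(S)$. By (\ref{thin}) we may also assume
that $\|\nabla v-R\|\to0$ for a constant rotation $R$. As $\nabla v$ is bounded,
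(\ref{Z}) gives $\partial_\tau\bar\phi/\lambda\to Z_0R\tau$ in $L^2(S)$, for bounded tangent
fields $\tau$. On the other hand, $\bar\phi/\lambda$ is bounded in $W^{1,2}(S)$ and each of
its Fourier coefficients tends to $0$. So $\bar\phi/\lambda\to0$ in $L^2$, and
$Z_0R\tau=0$.

Rotations preserve cross products. Hence, for orthonormal $\tau_1,\tau_2$:
$$|Q_i-\Id|\leq C\big(|(Q_i-\Id)R\tau_1|+|(Q_i-\Id)R\tau_2|\big).$$
In the limit this gives $Z_0=0$. Thus $q=o(\lambda^2)$ by (\ref{Z}), and
$\|\nabla\phi\|^2\leq C(q+\mathcal D)=o(\lambda^2)$. Finally,
$\|\phi\|\leq C(\|\bar\phi\|_{L^2(S)}+h\|\nabla\phi\|)=o(\lambda)$. This contradicts the
definition of $\lambda$, and proves (\ref{ehr}).

{\bf 3.} To get (\ref{semi2}), apply (\ref{semi1}) to $t\phi$ with $\phi$ smooth, let
$t\to0$, and use density.
\end{proof}

Fix $M$, and $k,\Lambda$ as in Lemma \ref{semi}. We introduce the finite dimensional
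parameter $p=(\ell,s)\in\operatorname{span}\mathcal O\times\R^{k-6}$, and define:
\begin{gather*}
G_p(V)=-\int_S\ell\cdot V+\frac\Lambda2|PV-(0,s)|^2,\\
\Psi^h(w,p)=h^{-4}E^h(w)+G_p(V^h[w]),\qquad\Psi(V,p)=\mathcal I(V)+G_p(V),\\
m^h(p)=\inf_w\Psi^h(w,p),\qquad m(p)=\inf_{V\in\mathcal V}\Psi(V,p).
\end{gather*}
Up to a constant, $h^4\Psi^h(\cdot,p)$ is a functional $\Phi$ as in Corollary \ref{min}.

\begin{lemma}\label{red}
For $p$ in a bounded set and small $h$, the following hold.
\begin{enumerate}
\item[(i)] $\Psi^h(\cdot,p)$ has minimizers. Each minimizer $w$ satisfies the conclusions
of Corollary \ref{min} with $\delta=Ch$, and
$\|\nabla w-\Id\|_{L^\infty}\leq Ch^{1/2}$.
\item[(ii)] If $p^h\to p$, then $m^h(p^h)\to m(p)$. If $w^h$ minimizes
$\Psi^h(\cdot,p^h)$, then along a subsequence $V^h[w^h]$ converges in $L^2$ to a minimizer
$V$ of $\Psi(\cdot,p)$, and $h^{-4}E^h(w^h)\to\mathcal I(V)$.
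\item[(iii)] A critical point $w$ of $\Psi^h(\cdot,p)$ with $\sigma(w)\leq\delta_1$ and
$E^h(w)\leq Mh^4$ is its unique minimizer.
\end{enumerate}
\end{lemma}
\begin{proof}
Taking $v=\id$ in (\ref{semi1}), we get:
$$\|V^h[w]\|^2_{L^2(S)}+h^{-2}[w-\id]^2\leq
C\big(h^{-4}E^h(w)+\Lambda|PV^h[w]|^2\big).$$
So $\Psi^h$ is uniformly bounded below. On its sublevel sets, $E^h\leq Ch^4$,
$V^h[w]$ is bounded, and $[w-\id]\leq Ch$. By (\ref{thin}), Corollary \ref{min} applies
with $\delta=Ch$. On each patch, the gradient of a minimizer oscillates by at most $Ch$,
while its mean differs from $\Id$ by at most $h^{-1/2}[w-\id]$. This proves (i).

Part (ii) follows from Lemma \ref{Gamma} (ii) and the continuity of $G_p$ on $L^2$. In
(iii), the left side of (\ref{semi1}) at $v=w$ equals
$h^4(\Psi^h(w+\phi,p)-\Psi^h(w,p))$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th1} (i).}
Choose $M$ with $E^h(u^h)\leq Mh^4$. Let $Q^hx+c^h$ be the rigid motion nearest to
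$\bar u^h$. Put $w^h=(Q^h)^T(u^h-c^h)$, $V^h=V^h[w^h]$ and $\ell^h=(Q^h)^Tf$. By
(\ref{thin}), $V^h$ is bounded in $L^2$. By the choice of the rigid motion, $P'V^h=0$.
Thus $w^h$ is a critical point of $\Psi^h(\cdot,p^h)$ for $p^h=(\ell^h,P''V^h)$. By Lemma
\ref{red} (iii) it is the minimizer.

Lemma \ref{red} (ii) gives (\ref{conv}) along a subsequence. The limit $V$ minimizes
$\Psi(\cdot,p)$ for $p=(\ell,P''V)$, and $P'V=0$. Hence $V\in\mathcal V_0$, and
$D\mathcal I(V)\phi=\int_S\ell\cdot\phi$ for all $\phi\in\mathcal V$. Taking
$\phi\in\mathcal R$ shows that $\ell\in\mathcal M$.

Now test the equation for $w^h$ with $Hw^h$, where $H\in so(3)$. Frame indifference
gives $\int_S\ell^h\cdot H\bar w^h=0$, that is:
$$Dg(\ell^h)\dot\ell+h\int_S\dot\ell\cdot V^h=0\qquad
\forall\dot\ell\in T_{\ell^h}\mathcal O.$$
For the coordinate vectors $\dot\ell=\partial_\xi$ of (\ref{MB}), the first term vanishes.
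Dividing by $h$ and passing to the limit, we get $\int_S\dot\ell\cdot V=0$ for all
$\dot\ell\in T_\ell\mathcal M$. So $(V,\ell)$ is a critical point of $\mathcal J$. \qed

\bigskip

\noindent{\bf Proof of Theorem \ref{th1} (ii).}
Denote the critical point by $(V_0,\ell_0)$, and let $M=\mathcal I(V_0)+1$.

{\bf 1.} The stretching term of $\mathcal I$ is a convex function of $(A^2)_{tan}$, which
is quadratic in $V$. Therefore, for $\phi\in\mathcal V$:
$$\mathcal I(V_0+\phi)-\mathcal I(V_0)-D\mathcal I(V_0)\phi\geq
c\|\phi\|^2_{W^{2,2}}-C\|\phi\|^2_{W^{1,4}}.$$
By compactness of the embedding, for large $k$ and $\Lambda$ the last term is at most
$\frac c2\|\phi\|^2_{W^{2,2}}+\frac\Lambda2|P\phi|^2$. Fix such $k,\Lambda$, admissible also
in Lemma \ref{semi}. Put $p_0=(\ell_0,P''V_0)$. Then:
$$\Psi(V_0+\phi,p)-\Psi(V_0,p)\geq\frac c2\|\phi\|^2_{W^{2,2}}
-C|p-p_0|\,\|\phi\|_{W^{2,2}}.$$
By the implicit function theorem, for $p$ in a small closed ball $U$ about $p_0$, the
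functional $\Psi(\cdot,p)$ has a unique minimizer. It depends smoothly on $p$ and satisfies
$\mathcal I<M-\frac12$. In particular $m$ is smooth on $U$.

By Lemma \ref{red} (ii), $m^h\to m$ uniformly on $U$, and for small $h$ all the minimizers
of $\Psi^h(\cdot,p)$, $p\in U$, have $E^h<Mh^4$. By Lemma \ref{red} (iii) there is only one,
which we call $w^h(p)$. The linearization of its Euler--Lagrange system is an isomorphism
from $W^{2,4}$ onto $L^4\times W^{3/4,4}(\partial\Omega^h)$, by (\ref{semi2}) and
(\ref{ADN}). The implicit function theorem and Lemma \ref{red} (iii) show that $w^h(p)$ and
$m^h(p)$ are smooth in $p$.

{\bf 2.} We claim that the third derivatives of $m^h$ are bounded on $U$, uniformly in $h$.
Let $\phi$ be the derivative of $w=w^h(p)$ in a unit direction
$\dot p=(\dot\ell,\dot s)$. For all $\psi$:
\begin{equation}\label{lin}
D^2E^h(w)(\phi,\psi)+\Lambda h^2P\bar\phi\cdot P\bar\psi
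=h^3\int_S\dot\ell\cdot\bar\psi+\Lambda h^3\dot s\cdot P''\bar\psi.
\end{equation}
Taking $\psi=\phi$ and using (\ref{semi2}), we obtain:
$$\|e(\phi)\|\leq Ch^2,\qquad\|\phi\|+[\phi]\leq Ch.$$
Thus (\ref{lin}) is a linear traction problem with a body force bounded by $Ch^3$. By
(\ref{ADN}), $\sup_{\omega_i}|\nabla\phi|\leq
C(\fint_{\omega_i^*}|\nabla\phi|^2)^{1/2}+Ch^4$. Hence:
$$\|\nabla\phi\|_4\leq C[\phi]+Ch^4\leq Ch,\qquad
\|\nabla\phi\|_{L^\infty}\leq Ch^{-1/2}[\phi]+Ch^4\leq C.$$

With $\zeta=(\phi,\dot p)$, equation (\ref{lin}) says that
$D^2\Psi^h(\zeta,(\psi,0))=0$ for all $\psi$. So the second and third derivatives of $m^h$
in the direction $\dot p$ are $D^2\Psi^h(\zeta,\zeta)$ and $D^3\Psi^h(\zeta,\zeta,\zeta)$.
Since $G_p(V^h[w])$ is a quadratic polynomial in $(w,p)$, the latter equals
$h^{-4}D^3E^h(w)(\phi,\phi,\phi)$.

Now write $W(F)=\mathsf w(F^TF)$. Along $F=\nabla w+t\nabla\phi$, the first three
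derivatives of $F^TF$ at $t=0$ are $2e(\phi)$, $2(\nabla\phi)^T\nabla\phi$ and $0$.
Consequently:
$$|D^3E^h(w)(\phi,\phi,\phi)|\leq C\big(\|e(\phi)\|_{L^\infty}\|e(\phi)\|^2
+\|e(\phi)\|\,\|\nabla\phi\|_4^2\big)\leq Ch^4.$$
This proves the claim. By the Arzel\`a--Ascoli theorem:
\begin{equation}\label{C2}
m^h\to m\quad\mbox{in }\mathcal C^2(U).
\end{equation}

{\bf 3.} For $\ell\in\mathcal M$, both $\mathcal I$ and the load term are invariant under
$\mathcal R$. Therefore:
$$m(\ell,s)=\min_{V\in\mathcal V_0}\Big\{\mathcal J(V,\ell)+\frac\Lambda2|P''V-s|^2\Big\}.$$
Consider the Hessian of the function in braces at its critical point $(V_0,p_0)$, in the
variables $(V,\ell,s)$. Eliminating $s$ shows that it is congruent to the direct sum of
$D^2\mathcal J$ and a positive form. Eliminating $V$ shows the same with
$D^2(m|_{\mathcal M\times\R^{k-6}})$ in place of $D^2\mathcal J$. So $p_0$ is a nondegenerate
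critical point of this restriction of $m$, with index $\ind(V_0,\ell_0)$.

On $(\mathcal O\times\R^{k-6})\cap U$, define $F^h(\ell,s)=m^h(\ell,s)-h^{-1}g(\ell)$. In the
coordinates (\ref{MB}), its critical points are the zeros of:
$$\big(h\,\partial_\eta m^h-\mathbb G\eta,\ \ \partial_{(\xi,s)}m^h\big).$$
By (\ref{C2}), this map converges in $\mathcal C^1$ to
$(-\mathbb G\eta,\partial_{(\xi,s)}m)$. The limit vanishes at $p_0$, where its derivative is
block triangular and invertible. Hence, for small $h$, $F^h$ has exactly one critical point
$p^h$ in a fixed neighborhood of $p_0$, and $p^h\to p_0$. The $\eta\eta$ block of its
Hessian is $-h^{-1}\mathbb G+O(1)$, and the other blocks converge. Taking the Schur
complement, we find:
\begin{equation}\label{index}
\ind D^2F^h(p^h)=i(\ell_0)+\ind(V_0,\ell_0).
\end{equation}

{\bf 4.} It remains to remove the springs. For $Q\in SO(3)$, put:
\begin{align*}
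\Xi(u,Q,s)&=h^{-4}J^h_{h^3f}(u)+\frac\Lambda2|L(u,Q,s)|^2,\qquad
L=PV^h[Q^Tu]-(0,s).
\end{align*}
With $w=Q^Tu$ and $\ell=Q^Tf$, we have $\Xi=\Psi^h(w,\ell,s)-h^{-1}g(\ell)$. The map
$Q\mapsto Q^Tf$ is a submersion. So, for $w=w^h(\ell,s)$, the triple $(u,Q,s)$ is critical
for $\Xi$ if and only if $(\ell,s)$ is critical for $F^h$.

Write $p^h=((Q^h)^Tf,s^h)$, and let $u^h=Q^hw^h(p^h)$. Consider the derivative of $L$ with
respect to $Q$, $s$ and the translations of $u$. It is an isomorphism onto $\R^k$, because
$\bar w^h\to\id$ and $P'$ is injective on $\mathcal R$. These variations do not change
$J^h_{h^3f}(u)$. Criticality thus forces $L=0$, and so $u^h$ is a regular equilibrium for
the load $h^3f$.

The small field $\bar w^h-\id$ is now orthogonal to $\mathcal R$, so $Q^hx$ is the rigid
motion nearest to $\bar u^h$. Lemma \ref{red} gives (\ref{conv}) and $\sigma(u^h)\leq Ch$.
It also gives injectivity, since $\|\nabla w^h-\Id\|_{L^\infty}\to0$, and the inner and
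Euclidean distances in $\Omega^h$ are uniformly comparable.

We compute the index of $D^2\Xi$ in two ways. In the variables $(w,Q,s)$, the $w$ block is
positive by (\ref{semi2}). So the index is that of $D^2F^h(p^h)$. In the variables
$(u,Q,s)$, the Hessian is $h^{-4}D^2E^h(u^h)(\dot u,\dot u)+\Lambda|\dot L|^2$. By the
isomorphism above, $\dot L$ and the class of $\dot u$ modulo constants are independent
coordinates. So the index is $\ind(u^h)$. With (\ref{index}), this proves the index formula.

Finally, take any sequence of regular equilibria satisfying (\ref{conv}). For small $h$
their energies are below $Mh^4$. As in the proof of (i), after a translation they have the
form $Qw^h(p)$, with $p=(Q^Tf,s)\to p_0$ and $L=0$. They are thus critical points of $\Xi$,
and step 3 gives $p=p^h$. Hence $Q^Tf=(Q^h)^Tf$, and they are equivalent to $u^h$. \qed

\bigskip

\noindent{\bf Proof of Theorem \ref{th1} (iii).}
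The critical points with $\mathcal I\leq M$ are bounded in $W^{2,2}$. They form a compact
set, since $D\mathcal I$ is an isomorphism plus a compact map. Being nondegenerate, they are
isolated, and hence finite in number. For small $h$, (ii) assigns to them equilibria with
$E^h<Mh^4$. These are pairwise inequivalent, as $\Theta^h$ is constant on equivalence classes.
If another class existed along a sequence $h\to0$, then (i) would contradict the uniqueness
in (ii). \qed

\begin{remark}\label{generic}
The loads for which all critical points of $\mathcal J$ are nondegenerate are dense among
the bounded loads of mean zero. Indeed, after a small perturbation, the matrix
$\int_Sf\otimes x$ has distinct singular values. Then $\mathcal M$ consists of four points
$Q_j^Tf$. The $Q_j$ do not change if we add to $f$ an element $\gamma$ of the space $X$ of
continuous fields orthogonal to all affine maps.

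An affine element of $\mathcal V$ lies in $\mathcal R$. This is clear if $S$ is planar.
Otherwise it holds because a quadratic form vanishing on infinitely many planes is zero. So
$X$ separates the points of $\mathcal V_0$. Since $D^2\mathcal I$ is Fredholm, the maps
$(V,\gamma)\mapsto D\mathcal I(V)-Q_j^T(f+\gamma)\in\mathcal V_0^*$ are submersions. The
Sard--Smale theorem gives nondegeneracy for a residual set of $\gamma\in X$.
\end{remark}

\section{Equilibria in the bending regime}\label{sec_K}

In this section we prove Theorem \ref{th2}. We take the $e_j$ smooth and vanishing near
$\partial S$. We write $J(z)=I(z)-\int_Sf\cdot z$, and $\|\cdot\|_*$ for the norm of
$(W^{2,2})^*$.

{\bf 1.} Let $z=y+\phi\in\mathcal A$. Since $\nabla^2z=-\Pi_z\otimes\vec n_z$, we have
$\mathcal Q_2(x,\Pi_z)=\sum_a\mathcal Q_2(x,\nabla^2z^a)$, summed over the components of
$z$. Also:
$$\Pi_z-\Pi_y=-\vec n_y\cdot\nabla^2\phi-(\vec n_z-\vec n_y)\cdot\nabla^2\phi
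-\tfrac12|\vec n_z-\vec n_y|^2\,\Pi_y,\qquad|\vec n_z-\vec n_y|\leq C|\nabla\phi|.$$
Use the first identity in the part of $I$ quadratic in $\Pi_z$, and the second in the
linear part. This gives:
\begin{equation}\label{exp}
J(z)-J(y)=\Gamma(\phi)+\frac1{24}\sum_a\int_S\mathcal Q_2(x,\nabla^2\phi^a)
+O\big(\|\nabla\phi\|_{L^2}\|\nabla^2\phi\|_{L^2}+\|\nabla\phi\|^2_{L^4}\big).
\end{equation}

{\bf 2.} Fix $\epsilon\in(0,1)$. By (\ref{ELK}), $\Gamma$ vanishes on the kernel of the
bounded operator $\phi\mapsto\sym((\nabla y)^T\nabla\phi)$ from $W^{2,2}$ to $L^2$. It thus
lies in the closure of the range of the adjoint. So there is a symmetric $N\in L^2$ such
that:
$$\rho(\phi):=\Gamma(\phi)+\int_SN:(\nabla y)^T\nabla\phi\quad\mbox{ satisfies }\quad
\|\rho\|_*\leq\epsilon.$$
For $y+\phi\in\mathcal A$ we have
$\sym((\nabla y)^T\nabla\phi)=-\frac12(\nabla\phi)^T\nabla\phi$. Hence
$|\Gamma(\phi)-\rho(\phi)|\leq C\|N\|_{L^2}\|\nabla\phi\|^2_{L^4}$. By (\ref{exp}) and the
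compact embedding $W^{2,2}\subset W^{1,4}$, there are $k,\Lambda$, depending on $N$, such
that $P$ is injective on constants and:
\begin{equation}\label{prox}
J(z)+\frac\Lambda2|P\phi|^2\geq J(y)+\rho(\phi)+c\|\phi\|^2_{W^{2,2}}
\qquad\forall z=y+\phi\in\mathcal A.
\end{equation}
Here $c$ does not depend on $\epsilon$.

Smooth fields vanishing near $\partial S$ are dense in $(W^{2,2})^*$, since only
$0\in W^{2,2}$ annihilates them all. Choose such a field $\gamma$ with
$\|\rho-\gamma\|_*\leq\epsilon/(1+\Lambda)$. Define:
$$\Phi^0(z)=J(z)-\int_S\gamma\cdot z+\frac\Lambda2|P(z-y)|^2.$$
By (\ref{prox}), every minimizer $z$ of $\Phi^0$ on $\mathcal A$ satisfies:
\begin{equation}\label{close}
\|z-y\|_{W^{2,2}}\leq\frac{\epsilon}{c(1+\Lambda)}.
\end{equation}
By (\ref{exp}), it also satisfies $|I(z)-I(y)|\leq C\epsilon$.

{\bf 3.} Consider now:
$$\Phi^h(u)=J^h_{h^2(f+\gamma)}(u)+\frac{\Lambda h^2}2|P(\bar u-y)|^2.$$
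Poincar\'e's inequality gives
$\|\bar u\|_{L^2}\leq C_P(1+E^h(u)^{1/2}+|P\bar u|)$. So $h^{-2}\Phi^h$ is uniformly bounded
below, and on its sublevel sets $E^h\leq Ch^2$ and $\bar u$ is bounded in $L^2$.

Let $u^h$ be any sequence with $\Phi^h(u^h)\leq\inf\Phi^h+h^5$. By Lemma \ref{Gamma} (i),
along a subsequence $\bar u^h$ converges to a minimizer $z$ of $\Phi^0$,
$h^{-2}E^h(u^h)\to I(z)$, and $\delta(u^h)\to0$. As the sequence was arbitrary, Corollary
\ref{min} applies with some $\delta=\delta_h\to0$. We obtain minimizers $u^h$ with
$\sigma(u^h)\to0$, which are regular equilibria for the loads $h^2f_h$, where:
$$f_h=f+\gamma-\Lambda P^*P(\bar u^h-y).$$
The $\bar u^h$ are uniformly Lipschitz, so they converge uniformly whenever they converge in
$L^2$. By (\ref{close}):
$$\limsup_{h\to0}\Big(\|f_h-f\|_*+\|\bar u^h-y\|_{L^\infty}
+|h^{-2}E^h(u^h)-I(y)|\Big)\leq C\epsilon,$$
with $C$ independent of $\epsilon$. A diagonal argument proves the first assertion.

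{\bf 4.} If $y$ has a membrane stress, we can take $\rho=0$ and $\gamma=0$. Then $y$ is the
only minimizer of $\Phi^0$, and no diagonal argument is needed. The corrections
$f_h-f=-\Lambda P^*P(\bar u^h-y)$ tend to $0$ in the span of $e_1,\dots,e_k$. By minimality,
$D^2E^h(u^h)$ is nonnegative on $\{P\bar\phi=0\}$. Hence $\ind(u^h)\leq k$. \qed

\section{Prescribed loads up to the bending scale}\label{sec_LS}

We prove Theorem \ref{th3} by a Lusternik--Schnirelmann argument, in which the map
$T=T(\cdot,f)$ replaces the gradient flow. Write $J=J^h_f$.

{\bf 1.} Let $Y$ be the set of deformations with $\int_{\Omega^h}u=0$ and
$J(u)\leq C_1\epsilon_0h^2$. Here $C_1$ is chosen so that $Y$ contains all rigid motions of
mean zero. These form a copy of $SO(3)$. Since $\int_Sf=0$, we have
$|\int_Sf\cdot\bar u|\leq C\epsilon_0h^2(1+E^h(u)^{1/2})$. So on $Y$ there holds
$E^h\leq C\epsilon_0h^2$ and $J\geq-C\epsilon_0h^2$.

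By (\ref{thin}), $T$ is defined on $Y$ when $\epsilon_0$ is small. It preserves the mean, as
one sees by testing its equation with constants. By (\ref{s2}), $T(Y)\subset Y$. Let $K$ be the
closure of $T(Y)$ in $\mathcal C^1$. Then $K\subset Y$ is compact, $T(K)\subset K$, and both
$T$ and $J$ are continuous on $K$. Moreover, $J(Tu)<J(u)$ unless $Tu=u$. The fixed points of
$T$ are regular equilibria.

By (\ref{thin}), for $u\in Y$ the matrix $\fint\nabla u$ is within $C\sqrt{\epsilon_0}$ of
$SO(3)$. Let $r(u)$ be the nearest rotation. By (\ref{s2}), $r\circ T$ is uniformly close to
$r$, so the two maps are homotopic.

{\bf 2.} For $A\subset K$, let $\cat A$ be the least number of open subsets of $K$ which cover
$A$, and on each of which $r$ is null-homotopic. This number is monotone and subadditive.
Pulling covers back by $T$ shows that $\cat A\leq\cat T(A)$. On the rigid motions, $r\circ T$ is
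homotopic to the identity of $SO(3)\cong\R P^3$, whose category is $4$. Hence $\cat K\geq4$, and
we can define:
$$c_j=\inf\{c;\ \cat\{u\in K;\ J(u)\leq c\}\geq j\},\qquad j=1,\dots,4.$$

Suppose that $T$ has finitely many fixed points; otherwise there is nothing to prove. Those at
level $c_j$ have an open neighborhood $U$ with $\cat U\leq1$, which we take empty if there are
none. By compactness, for some $\eta>0$ the map $T$ sends $\{J\leq c_j+\eta\}\setminus U$ into
$\{J\leq c_j-\eta\}$. Therefore:
$$j\leq\cat\{J\leq c_j+\eta\}\leq\cat\{J\leq c_j-\eta\}+\cat U\leq j-1+\cat U.$$
So $U\neq\emptyset$, and $c_{j+1}>c_j$ for $j<4$. We have found fixed points at four different
levels. They have mean zero, so they are distinct modulo translations. \qed

\end{document}
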